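\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sem}{\setminus}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{$\Box$\vskip 3mm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Annulus SLE and loop-erased random walk\\ through harmonic measure}
\author{Claude}
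\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Zhan's two main theorems on annulus SLE: its equivalence with radial SLE, and the convergence of loop-erased conditional random walk to annulus SLE$_2$. No boundary regularity is assumed. When the loop-erased walk is timed by the conductance of the remaining domain, the expected harmonic measure of the target is an affine function of time. This property passes directly to the limit and characterizes annulus SLE$_2$. So we never have to prove that a discrete Poisson kernel converges.
\end{abstract}

\section{Introduction}
Schramm \cite{S} proposed SLE$_2$ as the scaling limit of loop-erased random walk (LERW), and Lawler, Schramm and Werner \cite{LSW} proved the convergence in simply connected domains. Zhan \cite{Z} then defined SLE in doubly connected domains and supported the definition with two theorems. One compares the new process with radial SLE. The other, which takes up most of \cite{Z}, obtains the case $\kappa=2$ as a limit of LERW. This paper reproves both in full, using no result from \cite{Z} or \cite{LSW}.

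\subsection{Radial SLE}
We work on the cylinder $\C/2\pi\Z$, identified with $\C\sem\{0\}$ by $z\mapsto e^{iz}$, and lift maps to $\C$ when needed. Call $\Imm z$ the \emph{height} of $z$. Put
$$\CC_y=\{\Imm z=y\},\qquad \A_p=\{0<\Imm z<p\},\qquad \D=\{\Imm z>0\}\cup\{i\infty\}.$$
Thus $\D$ is the unit disc, and $\A_p$ is the annulus of modulus $M(\A_p)=p$.

For a continuous real function $\lambda$ with $\lambda_0=0$, the radial Loewner equation is
$$\pa_tg_t(z)=\cot\frac{g_t(z)-\lambda_t}{2},\qquad g_0(z)=z.$$
The hull $K_t$ consists of the points of $\D$ whose solution has lifetime at most $t$, and $g_t:\D\sem K_t\to\D$ is conformal. The choice $\lambda_t=B(\kappa t)$, with $B$ a standard Brownian motion, gives radial SLE$_\kappa(\D;0\to i\infty)$.

\subsection{Annulus SLE}
The kernel for the annulus is
$$S_r(z)=\lim_{N\to\infty}\sum_{k=-N}^N\cot\frac{z+2ikr}{2}.$$
It is real on $\CC_0$ and has imaginary part $-1$ on $\CC_r$. Its only pole in $|\Imm z|<2r$ is at $0$, where $S_r(z)=2/z+O(z)$. Summing geometric series gives
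\begin{equation}\label{fourier}
iS_r(z)=1+2\sum_{n\ne0}\frac{e^{inz}}{1-e^{-2nr}},\qquad 0<\Imm z<2r.
\end{equation}
By Jacobi's product formula, $S_r=2\vartheta_r'/\vartheta_r$, where
$$\vartheta_r(z)=\sum_{k\ge0}(-1)^ke^{-r(k+1/2)^2}\sin((k+1/2)z).$$
Since $\pa_r\vartheta_r=\vartheta_r''$, we have
\begin{equation}\label{burgers}
\pa_rS_r=S_r''+S_rS_r'.
\end{equation}

The annulus Loewner equation driven by a continuous real function $\xi$ is
\begin{equation}\label{ann}
\pa_t\psi_t(z)=S_{p-t}(\psi_t(z)-\xi_t),\qquad\psi_0(z)=z,\qquad 0\le t<p.
\end{equation}
Its hulls $L_t\subset\A_p$ are defined by lifetimes as before. The boundary values of $S_r$ show that $\psi_t$ maps $\A_p\sem L_t$ injectively into $\A_{p-t}$. The choice $\xi_t=B(\kappa t)$ gives annulus SLE$_\kappa(\A_p;0\to\CC_p)$. Both kinds of SLE are carried to other domains by conformal maps.

\subsection{The two theorems}
Let $\Omega\ne\C$ be a simply connected domain, $a$ a prime end, and $b\in\Omega$. Let $F\supsetneqq\{b\}$ be a contractible compact subset of $\Omega$, and put $p=M(\Omega\sem F)$. Let $(K_t)$ be radial SLE$_\kappa(\Omega;a\to b)$, and $T$ the time at which it first meets $F$. Let $(L_s)$ be annulus SLE$_\kappa(\Omega\sem F;a\to\pa F)$.

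\begin{Theorem}[Zhan]\label{T1}
(i) For $\kappa=6$, a time-change of $(K_t)_{t<T}$ has the law of $(L_s)_{s<p}$.\\
(ii) For every $\kappa>0$, there are stopping times $T_n\uparrow T$ and $s_n\uparrow p$ such that, for each $n$, a time-change of $(K_t)_{t\le T_n}$ and $(L_s)_{s\le s_n}$ have mutually absolutely continuous laws.
\end{Theorem}

The proof will show that any deterministic sequence $s_n\uparrow p$ in $(0,p)$ can be used.

Next let $D\subset\C$ be doubly connected of modulus $p$. Its boundary components $B_1,B_2$, taken in the sphere, are non-degenerate continua. Assume that $0\in B_1$ and $(0,a]\subset D$ for some $a>0$, and let $0_+$ be the prime end given by this segment.

By a \emph{walk} we mean a simple random walk on $\delta\Z^2$, linearly interpolated. Stopped when it touches $\pa D$, it is the random walk on the graph $D^\delta$ of \cite{Z}. A \emph{conditioned walk} is such a stopped walk conditioned to end on $B_2$. Erase chronologically the loops of a conditioned walk started at the point $\delta$, and put $[0,\delta]$ in front. Call the resulting curve $\beta^\delta$, and parameterize it so that $M(D\sem\beta^\delta(0,t])=p-t$.

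\begin{Theorem}[Zhan]\label{T2}
Annulus SLE$_2(D;0_+\to B_2)$ is traced by a simple curve $\beta^0$. Given $q\in(0,p)$ and $\eps>0$, for all sufficiently small $\delta$ one can couple $\beta^\delta$ and $\beta^0$ so that
$$\PP\Big[\sup_{q\le t<p}|\beta^\delta(t)-\beta^0(t)|>\eps\Big]<\eps.$$
When $0_+$ has a one-point impression, $q=0$ is also allowed.
\end{Theorem}

\subsection{Comments on the proofs and on earlier work}
The proofs of convergence in \cite{LSW,Z,Z2,YY,CW} use a discrete Poisson kernel with its pole at the tip of the path. This kernel is a martingale. The hard step is to show that it converges, uniformly over rough slit domains; this is Section 5 of \cite{Z}. The proof in \cite{LV} uses instead the sharp asymptotics of the LERW Green's function.

We remove this step. The Poisson kernel is exactly the rate at which harmonic measure decreases per unit of conductance; see (\ref{had}). Its martingale property can therefore be expressed through harmonic measure and conductance alone, and these converge for elementary reasons (Lemma \ref{cont}). One contour integral then identifies the driving process. We know of no earlier proof along these lines. We do not need the Skorokhod embedding, the trace theorem of \cite{RS}, or the theory of \cite{KS}.

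Several ingredients are borrowed, although we prove them here. The martingale is that of \cite{LSW}, normalized like the observables $q_k$ and $P_t$ in \cite{Z}, where (\ref{burgers}) also appears. Formula (\ref{had}) is a discrete Hadamard formula. See \cite{HMP} for such formulas, and \cite{CW} for another use of the continuous one with LERW. Lemma \ref{sep} adapts Schramm's quasi-loop argument \cite{S}. The barrier path in Lemma \ref{start} is a familiar planar device, used also in \cite{Z}. Proving compactness before identifying the limit follows \cite{KS}.

For Theorem \ref{T1}, the It\^o computation is that of \cite{Z}, which goes back to \cite{LSWr}. The cancellation of poles behind it appears also in Dub\'edat \cite{D}. We use that cancellation to prove differentiability in time as well. This replaces the characterization of annulus Loewner chains and the comparison of capacities on which \cite{Z} relies.

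\section{From radial SLE to annulus SLE}
\subsection{Classical facts}
Besides textbook probability and function theory, we use the following three facts. In them, distances in the plane are spherical. The \emph{ring} between two disjoint continua is the doubly connected component of the complement of their union.

\begin{itemize}
\item[(I)] For each $\eps>0$ there is $\eta>0$ with this property. If $\delta<\eta$, a walk started within distance $\eta$ of a continuum of diameter at least $\eps$ hits it before moving distance $\eps$, with probability at least $1-\eps$. The same holds for Brownian motion.
\item[(II)] Under a conformal map of $D$ onto $\A_p$, arcs of small diameter have images of uniformly small diameter.
\item[(III)] Enlarging one of two continua strictly decreases the modulus of their ring, unless the ring is unchanged. If their diameters are bounded below, the modulus tends to $0$ with their distance.
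\end{itemize}

Facts (II) and (III) are standard extremal length estimates; see \cite{A,P}. Fact (I) is the weak Beurling estimate. To recall its proof, a walk crossing an annulus $\{R<|z-w|<2R\}$ with $R\gg\delta$ draws a loop around it with probability bounded below. Apply this to many concentric annuli, centered at the starting point, or at $0$ if that point is near $\infty$. The same loops show that a walk started in a fixed compact subset of $D$ is unlikely to leave a large Euclidean disc before it leaves $D$.

\begin{Lemma}\label{cont}
Let continua $K_n,L_n$ converge in the spherical Hausdorff metric to disjoint non-degenerate continua $K,L$. Let $\omega(z)$ be the probability that Brownian motion from $z$ hits $L$ before $K$. Define $\omega_n$ likewise from $K_n,L_n$, using either Brownian motion or walks of mesh $\delta_n\to0$. Then $\omega_n\to\omega$ locally uniformly in $\C\sem(K\cup L)$. The moduli of the rings also converge.
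\end{Lemma}
\pf Uniformly bounded harmonic or discrete harmonic functions have subsequences converging locally uniformly to harmonic functions. By (I), any such limit tends to $0$ at $K$ and to $1$ at $L$, so it is $\omega$. Let $\chi$ be smooth, equal to $0$ near $K$, equal to $1$ near $L$, and constant near $\infty$. By Green's formula, the modulus $M$ of the ring satisfies
\begin{equation}\label{flux}
\frac{2\pi}{M}=-\int\omega\,\Delta\chi\,dx\,dy.
\end{equation}
The same $\chi$ serves for all large $n$, so the moduli converge. \done

The number $2\pi/M$ is the \emph{conductance} of the ring.

\subsection{Deterministic hulls}
Take $(\Omega,a,b)=(\D,0,i\infty)$, and let $g_t,K_t$ be driven by any continuous $\lambda$. For $t<T$, let $r(t)$ be the modulus of $\D\sem g_t(F)$. A conformal map of this domain onto $\A_{r(t)}$ that preserves $\CC_0$ will always be extended across $\CC_0$ by reflection.

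\begin{Proposition}\label{det}
There are such maps $f_t$, with $f_0(0)=0$, which are $C^1$ in $t$, depend only on $\lambda|_{[0,t]}$, and satisfy $r'(t)=-f_t'(\lambda_t)^2$ and
\begin{equation}\label{fdot}
\pa_tf_t(w)=f_t'(\lambda_t)^2S_{r(t)}\big(f_t(w)-f_t(\lambda_t)\big)-f_t'(w)\cot\frac{w-\lambda_t}2 .
\end{equation}
The time $s=p-r(t)$ runs through $[0,p)$. In this time, $f_0(K_t)$ are the annulus hulls driven by $\xi_s=f_t(\lambda_t)$.
\end{Proposition}
\pf Normalize at first by $f_t(0)=0$. By Lemma \ref{cont}, $r(t)$ and $\Imm f_t$ are continuous in $t$, hence so is $f_t$. Put $\Psi_t=f_t\circ g_t$. Fix $t_0<T$, and omit the time from the notation when it is $t_0$. Let $t_1<t_2$ tend to $t_0$, and put
$$d=t_2-t_1+r(t_1)-r(t_2),\qquad u=d^{-1}\Imm(\Psi_{t_1}-\Psi_{t_2})\circ\Psi_{t_2}^{-1}.$$
The function $u$ is harmonic on $\A_{r(t_2)}$ and equals $1-(t_2-t_1)/d$ on the upper circle. It is non-negative by the maximum principle. Being the imaginary part of a single-valued analytic function, it has the same mean on every $\CC_y$. Use Harnack's inequality and reflection in the upper circle. Along a subsequence, $(t_2-t_1)/d\to\alpha$ and $u\to u_0$, where $u_0$ is harmonic on $\A_r$ and equals $1-\alpha$ on $\CC_r$.

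Write $J(w)=f'(w)\cot((w-\lambda)/2)$. The identity
$$(f_{t_2}-f_{t_1})\circ g_{t_2}=(\Psi_{t_2}-\Psi_{t_1})-(f_{t_1}\circ g_{t_2}-f_{t_1}\circ g_{t_1})$$
shows that $\Imm(f_{t_2}-f_{t_1})/d\to-u_0\circ f-\alpha\Imm J$ locally uniformly in $\D\sem g(F)$. By reflection and the maximum principle, the convergence extends across $\CC_0$. So $(f_{t_2}-f_{t_1})/d$ converges to an analytic function $E$, real on $\CC_0$, with $E(0)=0$. Consider
$$V=(E+\alpha J)\circ f^{-1}-\alpha f'(\lambda)^2S_r(\,\cdot-f(\lambda)).$$
The poles at $f(\lambda)$ cancel. Moreover, $\Imm V$ equals $0$ on $\CC_0$ and $\alpha-1+\alpha f'(\lambda)^2$ on $\CC_r$. Its means on these circles agree. Hence $\alpha=1/(1+f'(\lambda)^2)$, and $V$ is a real constant, which is determined by $E(0)=0$.

Thus the limits do not depend on the subsequence. We obtain the formula for $r'$, and (\ref{fdot}) with a real term $b(t)$ added. The right side of (\ref{fdot}) is jointly continuous, at $w=\lambda_t$ too by Cauchy's formula. Setting $w=0$ shows that $b$ is continuous. Replacing $f_t$ by $f_t-\int_0^tb$ removes this term.

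As $t\uparrow T$, some $z\in F$ has $\Imm g_t(z)\to0$. If $T<\infty$, take a point of least lifetime. If $T=\infty$, any $z\ne i\infty$ will do, by Koebe's growth theorem. So $r(t)\to0$ by (III). Finally, (\ref{fdot}) says that $\psi_s=\Psi_t\circ f_0^{-1}$ solves (\ref{ann}). It maps $\A_p\sem f_0(K_t)$ onto all of $\A_{p-s}$, so by injectivity no other point survives beyond time $s$. \done

Call a continuous injective curve $\gamma:[0,p)\to\A_p\cup\{0\}$ a \emph{slit} if $\gamma(0)=0$ and $M(\A_p\sem\gamma(0,t])=p-t$ for all $t$.

\begin{Corollary}\label{slit}
The sets $\gamma(0,t]$ of a slit are the annulus hulls of a continuous $\xi$ with $\xi_0=0$, and $\gamma|_{[0,t]}$ determines $\xi|_{[0,t]}$.
\end{Corollary}
\pf Loewner's theorem states that a simple arc growing from the boundary into the punctured disc gives, after a time-change, the radial hulls of a continuous function; see \cite[Chapter 4]{L}. Apply Proposition \ref{det} with $F=\D\sem\A_p$. \done

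\subsection{Proof of Theorem \ref{T1}}
Let $\lambda_t=B(\kappa t)$. Both kernels in (\ref{fdot}) have the form $2/z+O(z)$, so letting $w\to\lambda_t$ gives $(\pa_tf_t)(\lambda_t)=-3f_t''(\lambda_t)$. Apply It\^o's formula to the adapted functions $f_t$, and change time by $ds=f_t'(\lambda_t)^2dt$. This gives
$$d\xi_s=\sqrt\kappa\,d\widetilde B_s+\Big(\frac\kappa2-3\Big)\frac{f_t''(\lambda_t)}{f_t'(\lambda_t)^2}\,ds,\qquad 0\le s<p,$$
where $\widetilde B$ is a standard Brownian motion. For $\kappa=6$ this proves (i).

The lift of $f_t^{-1}$ is univalent in the disc of radius $p-s$ about $\xi_s$. Bieberbach's inequality $|a_2|\le2$ gives $|f_t''(\lambda_t)|/f_t'(\lambda_t)^2\le4/(p-s)$. So the drift is bounded by a constant on $[0,s_n]$, for any fixed $s_n<p$. Girsanov's theorem gives (ii), with $T_n$ defined by $r(T_n)=p-s_n$. \done

\section{LERW and annulus SLE$_2$}
Let $W$ map $D$ conformally onto $\A_p$, with $W(0_+)=0$. The height of a point of $D$ means the height of its image. By Lemma \ref{cont} and (III), the parameterization of $\beta^\delta$ is well defined, and $\gamma^\delta=W\circ\beta^\delta$ is a slit. By (II), the images of lattice edges become uniformly small as $\delta\to0$, and an edge ending on $B_1$ has an image that lands at a point of $\CC_0$.

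By (III), every slit reaches height $t$ by time $t$. Also, for each $q<p$ there is $\rho=\rho(q)<p$ such that every slit stays below height $\rho$ up to time $q$.

\subsection{A characterization of SLE$_2$}
For a slit $\gamma$, let $\omega_t$ be the harmonic measure of $\CC_p$ in $\A_p\sem\gamma(0,t]$. Write $r=p-t$, and let $c(t)=2\pi/r$ be the conductance. By Corollary \ref{slit} we have $\omega_t=\Imm\psi_t/r$, so (\ref{ann}) gives
\begin{equation}\label{chad}
\pa_t\omega_t(z)=\frac{c'(t)}{2\pi}P_t(z),\qquad P_t=\Imm\big[\psi_t+rS_r(\psi_t-\xi_t)\big].
\end{equation}
If $t\le q$ and $\Imm z>\rho$, then $\omega_t(z)\ge(\Imm z-\rho)/(p-\rho)$. So $\psi_t(z)-\xi_t$ stays away from the poles of $S_r$. Hence $\psi_t$, $P_t$ and their spatial derivatives are locally bounded in $\{\rho<\Imm z<p\}$, uniformly over all slits and $t\le q$. This justifies the exchanges with expectations below.

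\begin{Proposition}\label{char}
Let $\gamma$ be a random slit. Suppose that whenever $s<q<p$, $\rho(q)<\Imm z<p$, and $Z$ is a bounded continuous function of $\gamma|_{[0,s]}$, the expectation $\EE[Z\omega_t(z)]$ is an affine function of $c(t)$ for $t\in(s,q)$. Then $\gamma$ traces annulus SLE$_2$.
\end{Proposition}
\pf By (\ref{chad}) and continuity, $\EE[ZP_t(z)]$ is constant on $[s,q)$. So $P_t(z)$, $t<q$, is a martingale. Differentiating in $z$, so is
$$N_t(z)=\psi_t'(z)R_r(\psi_t(z)-\xi_t),\qquad\mbox{where }R_r=1+rS_r'.$$
Fix $n\ge1$. Since $e^{-in\psi_t(z)}$ is $C^1$ in $t$, integration by parts gives the martingale
\begin{equation}\label{ibp}
N_te^{-in\psi_t}+in\int_0^tN_ue^{-in\psi_u}S_{p-u}(\psi_u-\xi_u)\,du.
\end{equation}
By (\ref{burgers}), $\pa_rR_r=R_r''+(R_rS_r)'$. Together with (\ref{fourier}), this gives, for integrals once around $\A_r$,
$$a(r):=\oint R_re^{-inw}dw=\frac{4\pi nr}{1-e^{-2nr}},\qquad in\oint R_rS_re^{-inw}dw=a'(r)+n^2a(r).$$
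Integrate (\ref{ibp}) in $z$ over a circle $\CC_y$ with $\rho<y<p$, and substitute $w=\psi(z)-\xi$ at each time. We find that
$$a(p-t)e^{-in\xi_t}+\int_0^t(a'+n^2a)(p-u)\,e^{-in\xi_u}du$$
is a martingale. Using the integrating factor $e^{n^2t}/a(p-t)$, so is $e^{n^2t-in\xi_t}$. As $q$ is arbitrary,
$$\EE\big[e^{-in(\xi_t-\xi_s)}\,\big|\,\gamma|_{[0,s]}\big]=e^{-n^2(t-s)},\qquad s<t<p,\quad n\ge1.$$
Fourier coefficients determine a law on the circle. So $e^{i\xi_t}$ has the same independent increments as $e^{iB(2t)}$, and its continuous lift $\xi$ has the law of $B(2t)$. \done

\subsection{Harmonic measure along LERW}
Let $y_{-1}=0$, $y_0=\delta$, $y_1,\dots$ be the vertices of $\beta^\delta$. Let $t(k)$ be the time at which it reaches $y_k$, and let ${\cal F}_k=\sigma(y_0,\dots,y_k)$. Kill the walk on $\pa D\cup\{y_0,\dots,y_k\}$. Let $h_k(v)$ be the probability that it ends on $B_2$ when started at $v$. Let $G_k(v,w)$ be one quarter of its expected number of visits to $w$ before being killed. Thus $G_k$ is symmetric and inverts $-\Delta^\delta$, where $\Delta^\delta f(v)=\sum_{w\sim v}(f(w)-f(v))$. Write $\omega^\delta_t$ for the function $\omega_t$ of the slit $\gamma^\delta$.

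\begin{Proposition}\label{aff}
Fix $s<u<q<p$, a point $z$ with $\rho(q)<\Imm z<p$, and a bounded function $Z$ of $\gamma^\delta|_{[0,s]}$. There are numbers $m_\delta$ such that, for every $t\in(u,q)$,
$$\EE\big[Z(\omega^\delta_u(z)-\omega^\delta_t(z))\big]=(c(t)-c(u))\,m_\delta+o(1)\qquad\mbox{as }\delta\to0.$$
\end{Proposition}
\pf Let $v$ be a lattice point nearest to $W^{-1}(z)$, let $N$ be the first $k$ with $t(k)>q$, and put
$$M_k=G_{k-1}(\,\cdot\,,y_k)/h_{k-1}(y_k),\qquad 0\le k\le N.$$

\emph{The martingale.} Let $k<N$. For small $\delta$, the walk from $v$ can reach $B_2$ while staying above height $\rho$. So $h_k(v)$ has a positive lower bound independent of the path. The strong Markov property at $v$ gives $M_{k+1}(v)\le G_k(v,v)/h_k(v)$, which is bounded for fixed $\delta$.

Given ${\cal F}_k$, the underlying walk after its last visit to $y_k$ is a walk conditioned to reach $B_2$ without returning to $B_1\cup\{y_0,\dots,y_k\}$. So $y_{k+1}$ is a neighbor $w$ of $y_k$, chosen with probability proportional to $h_k(w)$. If $h_k(w)=0$ then $G_k(v,w)=0$, because $h_k(v)>0$. Hence
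$$\EE[M_{k+1}(v)|{\cal F}_k]=\frac{\sum_{w\sim y_k}G_k(v,w)}{\sum_{w\sim y_k}h_k(w)}=M_k(v).$$
For the last equality, multiply both sums by $G_{k-1}(y_k,y_k)$ and decompose paths from $y_k$ at their last visit to $y_k$. Thus $M_{k\wedge N}(v)$ is a bounded martingale.

\emph{The clock.} Let $\chi$ be a smooth function of the height, equal to $0$ on a neighborhood of $[0,\rho]$ and to $1$ near $p$. As in (\ref{flux}), define the discrete conductance
$$c_k=-\sum_wh_k(w)\Delta^\delta\chi(w).$$
Let $0\le k<N$. The function $h_{k-1}-h_k$ is the probability of ending on $B_2$ after visiting $y_k$, for the walk that defines $h_{k-1}$. So it is a positive multiple of $M_k$. By uniqueness for the bounded Dirichlet problem,
$$h_{k-1}=\chi+\sum_wG_{k-1}(\,\cdot\,,w)\Delta^\delta\chi(w).$$
At $y_k$ this says that $\sum_wM_k(w)\Delta^\delta\chi(w)=1$, which identifies the multiple:
\begin{equation}\label{had}
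h_{k-1}-h_k=(c_k-c_{k-1})M_k .
\end{equation}

\emph{The limit.} Suppose $t\le q$, $k<N$, and $y_k$ is an endpoint of an edge of the path that contains $\beta^\delta(t)$. Then
\begin{equation}\label{close}
h_k(v)=\omega^\delta_t(z)+o(1),\qquad c_k=c(t)+o(1),
\end{equation}
uniformly in the path, $k$ and $t$. Indeed, any sequence of counterexamples has a subsequence along which $B_1\cup\beta^\delta[0,t]$ and $B_1\cup\beta^\delta[0,t(k)]$ have a common Hausdorff limit. Then Lemma \ref{cont} and (\ref{flux}) give a contradiction.

Define stopping times $\sigma(x)=N\wedge\min\{k\ge0:c_k\ge x\}$. Fix $t\in(0,q)$ and let $k=\sigma(c(t))$. By (\ref{close}), $k<N$ for small $\delta$, and $t(k)=t+o(1)$. By (\ref{had}), the number
$$h_{-1}(v)-\int_{c_{-1}}^{c(t)}M_{\sigma(x)}(v)\,dx$$
lies between $h_k(v)$ and $h_{k-1}(v)$. By (\ref{close}) and (\ref{chad}), it equals $\omega_t^\delta(z)+o(1)$. Subtracting two such expressions, we get
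$$\omega^\delta_u(z)-\omega^\delta_t(z)=\int_{c(u)}^{c(t)}M_{\sigma(x)}(v)\,dx+o(1),$$
with an error that is uniform in the path. For small $\delta$ we always have $t(\sigma(c(u)))>s$, so $Z$ is ${\cal F}_{\sigma(c(u))}$-measurable. Optional stopping gives the claim with $m_\delta=\EE[ZM_{\sigma(c(u))}(v)]$. \done

\subsection{Tightness of the path}
Let $X$ be the conditioned walk from $X_0=\delta$, preceded by $X_{-1}=0$. We first show that it does not begin by running along the boundary.

\begin{Lemma}\label{start}
Fix $\eps\in(0,1)$ and let $Q=\{|\Ree w|<2\eps,\ 0<\Imm w<\eta\}$. Then
$$\lim_{\eta\to0}\limsup_{\delta\to0}\PP[W(X)\mbox{ first leaves $Q$ through a vertical side}]=0.$$
\end{Lemma}
\pf Identify paths with their images under $W$. We treat the right side; the left is the same. Let $\phi(x)$ be the probability that a conditioned walk from $x$ first leaves $Q$ on the right. Let $\phi_0=\phi(X_0)$, which we may assume is positive. The conditional probabilities of this event along $X$ form a bounded martingale. By optional stopping, with positive probability it never drops below $\phi_0$, and then it ends at $1$. So there is a lattice path $\Lambda$ in $Q$, from $0$ to the right side, with $\phi\ge\phi_0$ at its vertices in $Q$.

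Consider a conditioned walk that enters $Q$ along an edge issuing from the interval $I=(0,\eps)\subset\CC_0$. By planarity, it either leaves $Q$ on the right or first meets $\Lambda$ at a vertex. So it leaves on the right with probability at least $\phi_0$.

We now average over the entering edge. Consider all lattice paths through $D$ from $B_1$ to $B_2$, and give weight $4^{-n}$ to a path with $n$ interior vertices, counted with repetition. The paths with a given first edge, or a given last edge, have total weight at most $1$. One of $B_1,B_2$ is bounded, so the total weight is finite. Let $Y$ be a path chosen proportionally to its weight. Given its first edge, $Y$ is a conditioned walk. Therefore
\begin{equation}\label{avg}
\phi_0\,\PP[Y\mbox{ starts in }I]\le\PP[Y\mbox{ starts in $I$ and first leaves $Q$ on the right}].
\end{equation}

The reversal of $Y$, given its first edge, is a walk conditioned to end on $B_1$. It visits a vertex of height in $[p/3,2p/3]$. From there, by the invariance principle, an unconditioned walk reaches a fixed small disc close to the point $\eps/2$ with probability bounded below. By (I) and (II), it then ends in $I$ with probability at least $1/2$. Conditioning it to end on $B_1$ only increases the chance of ending in $I$. So $\PP[Y\mbox{ starts in }I]$ has a positive lower bound for small $\delta$, independent of $\eta$.

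On the event on the right of (\ref{avg}), the reversal moves a distance at least $\eps/4$ after its first vertex of height less than $2\eta$. By (I) and (II), an unconditioned walk from such a vertex ends on $B_1$ before moving that far, with probability tending to $1$ as $\eta,\delta\to0$. The same then holds after conditioning. So the right side of (\ref{avg}) tends to $0$. \done

\begin{Lemma}\label{sep}
Given $q<p$ and $\eps>0$, there is $\eta>0$ such that for small $\delta$ the following hold with probability at least $1-\eps$.\\
(i) If $s<t\le q$ and $\diam\gamma^\delta[s,t]>\eps$, then $\dist(\CC_0\cup\gamma^\delta[0,s],\gamma^\delta[t,p))\ge\eta$.\\
(ii) The Euclidean diameter of $\beta^\delta[p-\eta,p)$ is at most $\eps$.
\end{Lemma}
\pf Let $\tau_0$ be the first $n$ at which $X_n$ has height at least $\eta_0$. By Lemma \ref{start}, we can fix a small $\eta_0>0$ so that $W(X)$ stays within $\eps/8$ of $0$ until $\tau_0$, with probability at least $1-\eps/2$. The point $X_{\tau_0}$ lies in a fixed compact subset of $D$, on which $h_{-1}$ is bounded below by Lemma \ref{cont}. So, given the past, the rest of $X$ has bounded density with respect to an unconditioned walk. We may estimate the remaining exceptional events for that walk.

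With high probability it stays in a large disc. Within this disc, points of height near $p$ are close to $B_2$ in the Euclidean metric. So by (I), the part of the walk after it first reaches height $p-\eta$ is likely to have small diameter. This part contains $\beta^\delta[p-\eta,p)$, which proves (ii).

By (II), choose $\eps'>0$ so that arcs of Euclidean diameter at most $10\eps'$ have images of diameter less than $\eps/2$. Let $\tau_{k+1}$ be the first $n>\tau_k$ with $|X_n-X_{\tau_k}|\ge\eps'$. By the invariance principle, there is a fixed $n_0$ such that $X$ ends before $\tau_{n_0}$ with high probability.

For $l\le k<n_0$, take the loop-erasure of $X[-1,\tau_k]$, and keep its longest initial piece whose vertices are not visited during $[\tau_l,\tau_k]$. Let $\Gamma_{l,k}$ be the union of this piece with $B_1$. It is a continuum known at time $\tau_k$. Apply (I) at the first time from $\tau_k$ on that the walk comes close to it, and sum over the at most $n_0^2$ pairs. For small $\eta'$, we get with high probability:
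\begin{quote}
$(*)$ If $\Gamma_{l,k}$ stays below height $\rho(q)$, and $X$ does not hit it after $\tau_k$, then $X$ stays at spherical distance at least $\eta'$ from it after $\tau_k$.
\end{quote}

Assume all these likely events, and let $s,t$ be as in (i). Let $\ell_i$ be the time of the last visit of $X$ to $y_i$, so that $y_{i+1}=X_{\ell_i+1}$. The vertices with $\ell_i<\tau_0$ have images within $\eps/8$ of $0$. Hence $\beta^\delta[s,t]$ contains a path $y_i,\dots,y_j$ of Euclidean diameter greater than $10\eps'$, with $\ell_i\ge\tau_0$.

Let $l$ be the least index with $\tau_l>\ell_i$, and $m$ the least with $\ell_m\ge\tau_l$. The vertices $y_i,\dots,y_m$ lie in $X[\tau_{l-1},\tau_l]$, which has diameter at most $3\eps'$. So $i<m<j$, and $X[\ell_m,\ell_j]$ has diameter greater than $7\eps'$. Therefore some $\tau_k$ lies in $[\ell_m,\ell_j]$. At time $\tau_k$ the loop-erasure begins with $y_{-1},\dots,y_m$, and $y_m$ is the only one of these visited during $[\tau_l,\tau_k]$. Thus
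$$\Gamma_{l,k}=B_1\cup\beta^\delta[0,t(m-1)].$$
This set contains $\beta^\delta[0,s]$, stays below height $\rho$, and is not hit after $\tau_k$. The walk traces $\beta^\delta[t,p)$ after $\tau_k$. By $(*)$, this arc is at spherical distance at least $\eta'$ from $B_1\cup\beta^\delta[0,s]$. In particular, its height is bounded below in terms of $\eta'$, while $\beta^\delta[0,s]$ has height at most $\rho$. Since $W^{-1}$ is uniformly continuous on compact subsets of $\A_p$, (i) follows. \done

\begin{Proposition}\label{tight}
As $\delta\to0$, the curves $\gamma^\delta$ are tight for locally uniform convergence on $[0,p)$. Every subsequential limit is almost surely a slit.
\end{Proposition}
\pf Fix $q,\eps,\eta$. We claim that for slits satisfying Lemma \ref{sep}(i), the conditions $s<t\le q$ and $\diam\gamma[s,t]>\eps$ force a uniform lower bound on $t-s$. This gives tightness.

Otherwise take $\gamma_n,s_n,t_n$ with $t_n-s_n\to0$. Pass to Hausdorff limits $K$, $K'$ and $L$ of $\CC_0\cup\gamma_n[0,s_n]$, $\CC_0\cup\gamma_n[0,t_n]$ and $\CC_p\cup\overline{\gamma_n[t_n,p)}$. Then $K\subset K'$, and the continuum $L$ joins $K'$ to $\CC_p$ without meeting $K$. So the ring between $K'$ and $\CC_p$ is strictly smaller than the ring between $K$ and $\CC_p$. By Lemma \ref{cont} they have equal moduli, which contradicts (III).

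Let $\gamma$ be a subsequential limit. By Lemma \ref{cont}, the ring between $\CC_0\cup\gamma[0,t]$ and $\CC_p$ has modulus $p-t$. So $\gamma$ is constant on no interval. Property (i) defines a closed set of curves, so $\gamma$ has it with probability at least $1-\eps$. Letting $\eps\to0$ and $q\to p$, we see that almost surely $\gamma(t)\notin\CC_0\cup\gamma[0,s]$ for all $s<t$. \done

\subsection{Proof of Theorem \ref{T2}}
Take any sequence $\delta\to0$. By Proposition \ref{tight} and Skorokhod's representation theorem, along a subsequence we may assume that $\gamma^\delta$ converges almost surely to a random slit $\gamma$. By Lemma \ref{cont}, $\omega^\delta_t(z)\to\omega_t(z)$ for $t<q$ and $\Imm z>\rho(q)$. By bounded convergence and Proposition \ref{aff}, $\gamma$ satisfies the hypothesis of Proposition \ref{char}. So the simple curve $\beta^0=W^{-1}\circ\gamma$ traces annulus SLE$_2(D;0_+\to B_2)$.

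Since $W^{-1}$ is continuous on $\A_p$, we have $\beta^\delta\to\beta^0$ uniformly on compact subsets of $(0,p)$. If $0_+$ has a one-point impression, then $W^{-1}$ is continuous on $\A_p\cup\{0\}$, and the convergence is uniform on compact subsets of $[0,p)$.

Finally, choose $\eta$ as in Lemma \ref{sep}(ii). That bound passes to $\beta^0$, again with probability at least $1-\eps$. Combining it with the convergence up to time $p-\eta$, we get
$$\limsup_{\delta\to0}\PP\Big[\sup_{q\le t<p}|\beta^\delta(t)-\beta^0(t)|>3\eps\Big]\le2\eps$$
along the subsequence, for every $q$ allowed in the theorem. As $\eps$ and the original sequence were arbitrary, the theorem follows. \done

\end{document}
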